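\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}

\begin{document}

\title{A short proof of enhanced dissipation by vortex stretching\\ for the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jeong and Yoneda on enhanced dissipation for $2+\frac12$-dimensional Navier-Stokes flows with bounded vertical vorticity, including the growth of the enstrophy by a power of the viscosity. The proof rests on the fact that the Bahouri-Chemin flow maximizes the kinetic energy, and it requires neither particle trajectories nor bounds on derivatives of the vorticity.
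\end{abstract}

\section{Introduction}

Kolmogorov's theory of turbulence \cite{K41} assumes that a turbulent fluid keeps losing energy at a positive rate however small its viscosity is. This assumption is called the zeroth law. We study a weakened form of it for the unforced Navier-Stokes equations on $\bbT^3$, where $\bbT:=\bbR/2\bbZ$:
\begin{equation}\label{eq:NS}
\rd_t u+u\cdot\nb u+\nb p=\nu\Delta u,\qquad \nb\cdot u=0,\qquad u(t=0)=u_0 .
\end{equation}
A smooth solution loses kinetic energy at the rate $\nu\nrm{\nb u(t)}_{L^2}^2$. Given $0<a<1$, Jeong and Yoneda \cite{JY} constructed solutions $u_n$, with viscosities $\nu_n\to0$, for which the average of $\nrm{\nb u_n}_{L^2}^2$ over a fixed time interval $[0,\delta]$ is at least of order $\nu_n^{-a}$ times the initial energy.

As they point out, such a lower bound has a trivial version, in which the gradient is large from the start. For instance, it holds for the heat flow $u_n=(0,0,e^{-\nu_n\pi^2n^2t}\sin \pi nx_1)$ with $\nu_n=n^{-2/a}$. The substance of their result is that the large gradient is produced by vortex stretching, in the sense that
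\begin{equation}\label{eq:stretch}
\frac{\frac1\delta\int_0^\delta\nrm{\nb u_n(t)}_{L^2}^2\,dt}{\nrm{\nb u_{n,0}}_{L^2}^2}\longrightarrow\infty
\end{equation}
like a negative power of $\nu_n$, although the vorticity that does the stretching stays bounded. We prove the result in this full form.

\subsection{The $2+\frac12$-dimensional flow}

A field $u=(v_1,v_2,\theta)$ that is independent of $x_3$ solves \eqref{eq:NS} provided that, on $\bbT^2$,
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\rd_t v+v\cdot\nb v+\nb p=\nu\Delta v,\qquad \nb\cdot v=0,\\
&\rd_t\theta+v\cdot\nb\theta=\nu\Delta\theta .
\end{aligned}
\right.
\end{equation}
The first line is the 2D Navier-Stokes system and the second is linear. Smooth data therefore give a global smooth solution \cite{T}, and it is the only smooth solution of \eqref{eq:NS} with these data. The vorticity of $u$ is the sum of a vertical, large-scale part and a horizontal, small-scale part:
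\[
\omega^\calL=(0,0,\omega),\quad \omega:=\rd_1v_2-\rd_2v_1,\qquad \omega^\calS=(\rd_2\theta,-\rd_1\theta,0).
\]
The scalar $\omega$ solves the same advection-diffusion equation as $\theta$. Writing $\nrm{\cdot}$ for the norm of $L^2(\bbT^2)$, we have
\begin{equation}\label{eq:norms}
\nrm{u}_{L^2(\bbT^3)}^2=2\nrm{v}^2+2\nrm{\theta}^2,\qquad
\nrm{\nb u}_{L^2(\bbT^3)}^2=2\nrm{\omega}^2+2\nrm{\nb\theta}^2 .
\end{equation}

\subsection{Main results}

\begin{theorem}[Enhanced dissipation]\label{thm:main}
Let $0<\delta\le\frac12$ and $0<a<1$, and put $c_*:=\frac1{17}\min\{1,2-2a\}$. There are viscosities $\nu_n\to0$ and smooth, mean-zero, $2+\frac12$-dimensional data $u_{n,0}$ on $\bbT^3$, with vorticity $\omega^\calL_{n,0}+\omega^\calS_{n,0}$, such that
\begin{equation}\label{eq:data}
\nrm{u_{n,0}}_{L^2(\bbT^3)}^2\approx1,\qquad
\nrm{\omega^\calL_{n,0}}_{L^\infty(\bbT^3)}\le1,\qquad
\nrm{\omega^\calS_{n,0}}_{L^2(\bbT^3)}^2\lesssim\nu_n^{-a+c_*\delta},
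\end{equation}
and such that the solutions $u_n$ of \eqref{eq:NS} with viscosity $\nu_n$ and data $u_{n,0}$ satisfy, for every $n$,
\begin{equation}\label{eq:main}
\nu_n^{a}\,\frac1\delta\int_0^\delta\nrm{\nb u_n(t)}_{L^2(\bbT^3)}^2\,dt\gtrsim\nrm{u_{n,0}}_{L^2(\bbT^3)}^2 .
\end{equation}
All implicit constants are absolute.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{JY}, where $a$ is called $\bar a_0$, consists of \eqref{eq:main} and the first two bounds in \eqref{eq:data}, for some absolute $\delta>0$. It is stated on tori $(\bbR/2L_n\bbZ)^2\times\bbT$ with some $L_n\le1$, and with energy $\approx L_n^2$. It thus follows from Theorem \ref{thm:main} with $L_n=1$. Our solutions have horizontal period $2/k_n$, where $k_n=1$ if $a\le\frac12$ and $k_n\to\infty$ otherwise. One may therefore also take $L_n=1/k_n$, as is done in \cite{JY}; this multiplies every squared $L^2$ norm by $L_n^2$.
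\end{remark}

\begin{remark}
The third bound in \eqref{eq:data} gives the refinements described in \cite[Section 1.3.4]{JY}, with explicit exponents. The ratio in \eqref{eq:stretch} is $\gtrsim\nu_n^{-\min\{a,\,c_*\delta\}}$, and $c_*$ degenerates only as $a\to1$. For $a\le\delta/17$, the data are bounded in $H^1(\bbT^3)$.
\end{remark}

\subsection{Discussions}

\subsubsection{Earlier work}

The configuration used here is that of \cite{JY}: a small blob of horizontal vorticity is placed at a hyperbolic point of a smoothed Bahouri-Chemin flow \cite{BC}. The use of a smaller period for $a>\frac12$ also comes from that paper. The proof there follows the Euler solution with the same data. It estimates each entry of the velocity gradient by the method of Kiselev and \v Sver\'ak \cite{KS}, analyzes the deformation matrix along trajectories, and bounds the gradients of both parts of the vorticity. It then passes to Navier-Stokes through four inviscid limit estimates, in $L^2$ and $H^1$ for each of the two scales.

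A later paper of the same authors \cite{JY2} obtains enhanced dissipation more simply from a shear flow, but with vertical vorticity of size $\nu^{-1/2}$. Shears cannot give Theorem \ref{thm:main}. Indeed,
\[
\nrm{\nb\theta(t)}\le\nrm{\nb\theta_0}\exp\int_0^t\nrm{\nb v(s)}_{L^\infty}\,ds,
\]
and $|\nb v|=|\omega|$ for a shear, so bounded vorticity rules out \eqref{eq:stretch}. The examples of Li, Yu and Zhu \cite{LYZ} are purely diffusive, and the anomalous dissipation of Bru\`e and De Lellis \cite{BDL} uses an external force.

\subsubsection{Ideas of the proof}

We compare the viscous flow $v$ directly with the time-independent Bahouri-Chemin field $V$. There are two observations.
\begin{itemize}
\item Within the class of flows singled out by symmetry and the maximum principle, $V$ has the largest energy, and $\nrm{v-V}^2\le\nrm{V}^2-\nrm{v}^2$. Since $v$ loses energy at a rate $O(\nu)$, it stays within $O(\sqrt\nu)$ of $V$ in $L^2$. This is the only inviscid limit estimate we need.
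\item There is no need to approximate $\theta$. It suffices to know that a fixed part of the mass of $\theta^2$ is either dissipated or squeezed into a thin strip, on which Poincar\'e's inequality forces $\nb\theta$ to be large. One moving cutoff shows this.
\end{itemize}

These observations have well-known antecedents. Deducing stability from extremality of the energy goes back to Kelvin and Arnold; see Burton \cite{Bu}. For the Euler equations, Choi and Jeong \cite{CJ} derived stability of the Bahouri-Chemin flow from conservation of area. The alternative between dissipation and transfer to small scales underlies the criteria of Drivas, Elgindi, Iyer and Jeong \cite{DEIJ}, and moving cutoffs are a standard tool. The logarithmic strain of $V$ is classical (see \cite{BC,EJ}); we derive it from the usual corner singularity of the Dirichlet problem. None of these papers is needed to follow the proof.

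\subsection{Organization of the paper}

Sections \ref{subsec:large} and \ref{subsec:small} set up the large and the small scale. Section \ref{subsec:inviscid} contains the two viscous estimates, and ends with the rescaling that yields Theorem \ref{thm:main}.

\subsection{Notations and parameters}

We identify $\bbT^2$ with $[-1,1)^2$ and set $Q:=(0,1)^2$ and $\nb^\perp:=(\rd_2,-\rd_1)$. The velocity of a mean-zero vorticity $\omega$ is $\nb^\perp\psi$, where $\psi$ is the mean-zero solution of $-\Delta\psi=\omega$. A function on $\bbT^2$ is \emph{odd-odd} if it is odd in each variable. By periodicity, a continuous odd-odd function vanishes on all of $\rd Q$. Constants denoted by $C$, or implicit in $O(\cdot)$, $\lesssim$ and $\approx$, are absolute.

Until the final rescaling, the viscosity in \eqref{eq:system} is called $\mu$, and it is smaller than a suitable absolute constant. We fix $0<\delta\le\frac12$, and define the radius $r$ of the blob and the rate $\lambda$ by
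\begin{equation}\label{eq:r}
r^{2+\delta/4}=\sqrt\mu,\qquad \lambda:=\ln\frac1r .
\end{equation}
Since $r\le\mu^{4/17}$, the number $\lambda$ may be assumed larger than any given absolute constant.

\section{Proofs}

\subsection{Setup for the large-scale vorticity}\label{subsec:large}

Let $\Omega$ be the odd-odd function equal to $1$ on $Q$, and let $V=\nb^\perp\Psi$ be its velocity. This is the Bahouri-Chemin flow. As $\Omega$ is bounded, $\Psi$ is $C^1$. Like $\Omega$, it is odd-odd and symmetric under $x_1\leftrightarrow x_2$.

\begin{lemma}\label{lem:strain}
For $0<|x|\le\frac12$,
\[
V_1(x)=x_1\Big(\frac2\pi\ln\frac1{|x|}+O(1)\Big),\qquad
V_2(x)=-x_2\Big(\frac2\pi\ln\frac1{|x|}+O(1)\Big).
\]
\end{lemma}

\begin{proof}
By symmetry, it is enough to treat $V_2=-\rd_1\Psi$ in $Q$. With $z=x_1+ix_2$ and $0\le\arg z\le\frac\pi2$, put
\[
\Psi_0:=-\frac12x_2^2-\frac1\pi\operatorname{Im}(z^2\log z).
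\]
Then $-\Delta\Psi_0=1$ in $Q$, and $\Psi_0$ vanishes on the two sides of $Q$ through the origin. By Schwarz reflection across these sides, $H:=\Psi-\Psi_0$ extends to a harmonic function on $(-1,1)^2$ that is odd in each variable. In particular, $\rd_1H$ is smooth and odd in $x_2$, so $\rd_1H=O(x_2)$ for $|x|\le\frac12$. Finally,
\[
\rd_1\Psi_0=-\frac1\pi\operatorname{Im}(2z\log z+z)=\frac2\pi x_2\ln\frac1{|x|}-\frac2\pi x_1\arg z-\frac{x_2}\pi,
\]
and $0\le x_1\arg z\le x_1\tan(\arg z)=x_2$.
\end{proof}

As large-scale datum we take any smooth odd-odd vorticity $\omega_0$, with velocity $v_0$, such that
\begin{equation}\label{eq:v0}
0\le\omega_0\le1\ \text{ on }Q,\qquad \nrm{v_0}^2\ge\nrm{V}^2-\mu .
\end{equation}
Such a datum exists because the map from vorticity to velocity is continuous in $L^2$: take $\omega_0|_Q\in C_c^\infty(Q)$, with values in $[0,1]$, close enough to $1$ in $L^2(Q)$. Note that $\nrm{v_0}\approx1$.

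\subsection{Setup for the small-scale vorticity}\label{subsec:small}

Fix once and for all $f\in C_c^\infty(\{|y|<\frac12\})$, odd in $y_2$, with $\nrm{f}_{L^2(\bbR^2)}=1$. Set $\theta_0(x):=r^{-1}f(x/r)$. By \eqref{eq:r} and $r\le\mu^{4/17}$,
\begin{equation}\label{eq:theta0}
\nrm{\theta_0}=1,\qquad \nrm{\theta_0}_{L^\infty}\lesssim r^{-1},\qquad
\nrm{\nb\theta_0}^2\approx r^{-2}=\mu^{-1/2}r^{\delta/4}\le\mu^{-1/2+\delta/17}.
\end{equation}

We shall follow the blob with an ellipse that lengthens and flattens. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,\frac14]$ and $\chi=0$ on $[1,\infty)$. For $0\le t\le\delta$, define
\[
h(t):=r^{1-t},\qquad w(t):=r^{1+t/4},\qquad q:=\frac{x_1^2}{h^2}+\frac{x_2^2}{w^2},\qquad \phi:=\chi(q).
\]
Since $w\le h\le r^{1/2}\le\frac12$, the cutoff $\phi$ is a smooth function on $[0,\delta]\times\bbT^2$, and
\begin{equation}\label{eq:phi}
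0\le\phi\le1,\qquad |\nb\phi|\le Cw^{-1},\qquad |\Delta\phi|\le Cw^{-2}.
\end{equation}
It vanishes for $|x_2|\ge w(t)$, and at $t=0$ it equals $1$ on the support of $\theta_0$.

\begin{lemma}\label{lem:cutoff}
We have $\rd_t\phi+V\cdot\nb\phi\ge0$ on $[0,\delta]\times\bbT^2$.
\end{lemma}

\begin{proof}
Where $\chi'(q)\ne0$ we have $w/2\le|x|\le h$, hence $\frac12r^{9/8}\le|x|\le r^{1/2}$, and so
\[
\frac1\pi\lambda\le\frac2\pi\ln\frac1{|x|}\le\frac9{4\pi}\lambda+1 .
\]
As $\frac14<\frac1\pi$ and $\frac9{4\pi}<1$, and $\lambda$ is large, Lemma \ref{lem:strain} gives $x_1V_1\le\lambda x_1^2$ and $x_2V_2\le-\frac\lambda4x_2^2$ at such points. Since $h'=\lambda h$ and $w'=-\frac\lambda4w$,
\[
\rd_tq+V\cdot\nb q=\frac2{h^2}\big(x_1V_1-\lambda x_1^2\big)+\frac2{w^2}\Big(x_2V_2+\frac\lambda4x_2^2\Big)\le0
\]
there. Multiply by $\chi'(q)\le0$.
\end{proof}

\subsection{Inviscid limit}\label{subsec:inviscid}

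Let $(v,\theta)$ solve \eqref{eq:system} with viscosity $\mu$ and data $(v_0,\theta_0)$. The mean of $v$ remains zero, so $v=\nb^\perp\psi$ with $-\Delta\psi=\omega$. By uniqueness, the symmetries of the data persist: $\omega$ and $\psi$ are odd-odd, and $\theta$ is odd in $x_2$.

\subsubsection{Estimate for the large scale}

\begin{lemma}\label{lem:energy}
For all $t\ge0$, we have $\nrm{v(t)-V}^2\le(1+8t)\mu$.
\end{lemma}

\begin{proof}
Both $\omega$ and $\psi$ vanish on $\rd Q$. The parabolic maximum principle gives $0\le\omega\le1$ on $Q$, and the elliptic one then gives $\psi\ge0$ on $Q$. Therefore
\[
\int_{\bbT^2}v\cdot(V-v)=\int_{\bbT^2}\psi\,(\Omega-\omega)=4\int_Q\psi\,(1-\omega)\ge0,
\]
and consequently
\[
\nrm{V-v}^2=\nrm{V}^2-\nrm{v}^2-2\int_{\bbT^2}v\cdot(V-v)\le\nrm{V}^2-\nrm{v}^2 .
\]
By the energy identity, the bound $\nrm{\omega}^2\le4$ and \eqref{eq:v0},
\[
\nrm{v(t)}^2=\nrm{v_0}^2-2\mu\int_0^t\nrm{\omega(s)}^2\,ds\ge\nrm{V}^2-\mu-8\mu t. \qedhere
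\]
\end{proof}

\subsubsection{Estimate for the small scale}

\begin{lemma}\label{lem:growth}
The quantity $D:=\int_0^\delta\nrm{\nb\theta(t)}^2\,dt$ satisfies $D\ge\frac\delta8\,\mu^{-1/2}$.
\end{lemma}

\begin{proof}
We bound $m(t):=\int_{\bbT^2}\phi\,\theta^2$ from below and from above. Note that $m(0)=1$.

\medskip
\noindent\textit{Step 1. Mass that is not dissipated stays in the ellipse.}
\medskip

\noindent Testing $(\rd_t+v\cdot\nb-\mu\Delta)\theta^2=-2\mu|\nb\theta|^2$ against $\phi$ gives
\[
m'=\int\theta^2(\rd_t\phi+V\cdot\nb\phi)+\int\theta^2(v-V)\cdot\nb\phi+\mu\int\theta^2\Delta\phi-2\mu\int\phi|\nb\theta|^2 .
\]
The first term is nonnegative by Lemma \ref{lem:cutoff}. The energy identity and the maximum principle for $\theta$ give $\nrm{\theta}\le1$ and $\nrm{\theta}_{L^\infty}\le Cr^{-1}$. By Lemma \ref{lem:energy}, \eqref{eq:phi} and \eqref{eq:r}, the second and third terms are together bounded in absolute value by
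\[
\nrm{\theta}_{L^\infty}\nrm{\theta}\,\nrm{v-V}\,\nrm{\nb\phi}_{L^\infty}+\mu\nrm{\theta}^2\nrm{\Delta\phi}_{L^\infty}
\le C\Big(\frac{\sqrt\mu}{rw}+\frac\mu{w^2}\Big)\le Cr^{(\delta-t)/4}.
\]
Since $\int_0^\delta r^{(\delta-t)/4}\,dt\le4/\lambda$ and $\lambda$ is large, integration in time yields
\begin{equation}\label{eq:lower}
m(t)\ge\frac12-2\mu D,\qquad 0\le t\le\delta .
\end{equation}

\medskip
\noindent\textit{Step 2. The ellipse is thin.}
\medskip

\noindent As $\theta$ vanishes on $\{x_2=0\}$, Poincar\'e's inequality on vertical segments gives
\[
m(t)\le\int_{|x_2|\le w(t)}\theta^2\le w(t)^2\nrm{\rd_2\theta(t)}^2 .
\]
For $t\ge\delta/2$ we have $w(t)^2\le r^{2+\delta/4}=\sqrt\mu$. Integrating over $[\delta/2,\delta]$ and using \eqref{eq:lower}, we find $\frac\delta4-\delta\mu D\le\sqrt\mu\,D$. Since $\delta\mu\le\sqrt\mu$, the lemma follows.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

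For an integer $k\ge1$ and an amplitude $0<A\le1$, the pair
\[
\tilde v(t,x):=k^{-1}v(t,kx),\qquad \tilde\theta(t,x):=A\,\theta(t,kx)
\]
solves \eqref{eq:system} with viscosity $\nu=\mu/k^2$. Its vertical vorticity is $\omega(t,kx)$, which is bounded by $1$. The map $x\mapsto kx$ preserves the measure on $\bbT^2$, so \eqref{eq:theta0} and Lemma \ref{lem:growth} give
\begin{equation}\label{eq:scaled}
\nrm{\nb\tilde\theta(0)}^2\lesssim A^2k^2\mu^{-1/2}\,\mu^{\delta/17},\qquad
\frac1\delta\int_0^\delta\nrm{\nb\tilde\theta(t)}^2\,dt\ge\frac18A^2k^2\mu^{-1/2}.
\end{equation}
For large $n$, choose the parameters as follows:
\[
\begin{array}{lllll}
\text{if }a\le\frac12:\quad & k=1,\quad & \nu=1/n,\quad & \mu=\nu,\quad & A^2=\nu^{1/2-a};\\[3pt]
\text{if }a>\frac12:\quad & k=n,\quad & \nu=n^{-2/(2a-1)},\quad & \mu=\nu^{2-2a},\quad & A=1.
\end{array}
\]
In both cases $\mu=k^2\nu\to0$ as $n\to\infty$, and
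\[
A^2k^2\mu^{-1/2}=\nu^{-a},\qquad \mu^{\delta/17}=\nu^{c_*\delta}.
\]
Moreover, one of $k$ and $A$ equals $1$, so
\[
\nrm{\tilde v(0)}^2+\nrm{\tilde\theta(0)}^2=k^{-2}\nrm{v_0}^2+A^2\approx1.
\]
Set $\nu_n:=\nu$ and $u_n:=(\tilde v,\tilde\theta)$, discarding the finitely many $n$ for which $\mu$ is not small enough. Then \eqref{eq:data} and \eqref{eq:main} follow from \eqref{eq:norms} and \eqref{eq:scaled}. \qed

\section{Conclusion}

The enhanced dissipation theorem of Jeong and Yoneda, with its power-law growth of enstrophy, follows from the maximum principle, two energy identities and the explicit strain of a single steady flow. The argument does not reproduce their pointwise estimates on the Lagrangian deformation, which the theorem turns out not to require. Like their theorem, it leaves out the endpoint $a=1$.

\end{document}
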